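\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\s}{\sigma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ub}{\overline u}
\newcommand{\grad}{\nabla_{x,z}}
\newcommand{\ez}{e_{\rm z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Ekman layers over general topography]{Ekman layers over general topography for arbitrary data of finite energy}
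\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fast rotation limit of the incompressible Navier--Stokes equations, with the no-slip condition, in an ocean whose depth varies at order one and may vanish on a shore. The viscosity has an isotropic part of the size of the Rossby number~$\e$, and a part of size~$\nu_\e$ acting along terrain-following surfaces. For all data of finite energy, with no smallness, smoothness or preparation, Leray solutions converge to a geostrophic flow. The convergence is weak in general and strong for well-prepared data. If $\e^{2/5}\ll\nu_\e\ll1$ and almost every point lies on a closed isobath, the limit obeys Greenspan's spin-down law. If $\nu_\e$ is of order one, the bottom may also have flat parts, and the limit couples the damped two-dimensional Navier--Stokes equations on them with a linear equation on the slopes. The proof identifies the Ekman layers by weak compactness, and shows by a local virial identity that the waves exert no force along the isobaths.
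\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about the slowing down of a fast rotating fluid by friction on an uneven bottom. The formal linear theory of H.~P.~Greenspan \cite{Gr65,Gr68} predicts that, whatever the initial state, the slow part of the motion follows the lines of equal depth, and that its circulation along each of them decays exponentially at an explicit rate. We prove this for the nonlinear equations and all data of finite energy, in a model with anisotropic eddy viscosity.

\subsection{Setting of the problem}
Points are written $(x,z)\in\R^2\times\R$. The operators $\nabla$, $\dive$ and $\curl$ act on $x$ only, the full gradient is $\grad$, and $y^\perp=(-y_2,y_1)$.

Let $\cO$ be an open subset of $\R^2$. The depth is a smooth positive function $\vf$ on $\cO$ which tends to $0$ at each point of $\partial\cO$, and we assume that $\vf$, $\nabla\vf$ and $\nabla^2\vf$ are bounded. The fluid fills
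\[
\Omega=\{(x,z)\,:\ x\in\cO,\ -\vf(x)<z<0\}.
\]
We put $\cO_\delta=\{\vf>\delta\}$ and $Z=\{x\in\cO:\nabla\vf(x)=0\}$. The horizontal derivatives along the surfaces $z/\vf(x)=\text{constant}$ are
\[
D=\nabla+\frac z{\vf}\,\nabla\vf\,\partial_z .
\]
They are tangent to the surface and to the bottom. Given $\beta>0$ and $\nu_\e>0$, we consider
\[
\left\{\begin{array}{c}
\displaystyle\partial_tu_\e+u_\e\cdot\grad u_\e-\beta\e\Delta_{x,z}u_\e+\nu_\e D^*Du_\e+\frac1\e\,\ez\wedge u_\e=-\frac1\e\grad p_\e,\\[2mm]
\grad\cdot u_\e=0,\qquad u_{\e|\partial\Omega}=0,\qquad u_{\e|t=0}=u_{0,\e}.
\end{array}\right.\leqno(NSC_\e)
\]

On a flat bottom $D^*D$ is minus the horizontal Laplacian, and $(NSC_\e)$ is the anisotropic system of \cite{GM,Ma,CDGG}. On a slope the horizontal Laplacian has a component normal to the bottom, which formally thickens the Ekman layer and makes the friction infinite when $\nu_\e\gg\e$. In order to obtain correct bottom layers, G.~Mellor and A.~Blumberg \cite{MB} proposed to let the large eddy viscosity act along terrain-following surfaces. The term $\nu_\e D^*D$ is the simplest form of that prescription.

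Let $\cV$ be the space of divergence free fields in $H^1_0(\Omega)$ and $\cH$ its closure in $L^2(\Omega)$. The scalar product of $L^2(\Omega)$ is $(\cdot|\cdot)$, and
\[
\fa_\e(u,\Psi)=\beta\e(\grad u|\grad\Psi)+\nu_\e(Du|D\Psi).
\]

\begin{defin}
A Leray solution with datum $u_{0,\e}\in\cH$ is a weakly continuous map $u_\e:\R^+\to\cH$ which belongs to $L^2(\R^+;\cV)$, equals $u_{0,\e}$ at $t=0$, and satisfies
\begin{gather}
\frac d{dt}(u_\e|\Psi)+(u_\e\cdot\grad u_\e|\Psi)+\fa_\e(u_\e,\Psi)+\frac1\e(\ez\wedge u_\e|\Psi)=0\quad\text{for all }\Psi\in\cV,\label{weak}\\
\|u_\e(t)\|_{L^2}^2+2\int_0^t\fa_\e(u_\e,u_\e)\,dt'\le\|u_{0,\e}\|_{L^2}^2\quad\text{for all }t\ge0.\label{energy}
\end{gather}
\end{defin}

Such solutions exist by the usual Galerkin method (see \cite{book}), since the additional form $(Du|D\Psi)$ is bounded and nonnegative on $\cV$. Throughout the paper $(u_\e)$ is \emph{any} family of Leray solutions such that
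\begin{equation}\label{data}
u_{0,\e}\rightharpoonup u_0\ \text{ weakly in }\cH\text{ as }\e\to0,\qquad\sup_\e\|u_{0,\e}\|_{L^2}<\infty .
\end{equation}

\subsection{Earlier results, on flat and non-flat bottoms}
Between flat plates, E.~Grenier and N.~Masmoudi \cite{GM} proved that well-prepared solutions converge to a damped two-dimensional flow. When the viscosity is isotropic, the data have to be small, or else the layer has to be spectrally stable (F.~Rousset \cite{Ro}). Anisotropic viscosity removes this restriction. Ill-prepared data were treated by N.~Masmoudi \cite{Ma} in the periodic case, and by J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{CDGG} in $\R^2\times]0,1[$ with a fixed horizontal viscosity; see also \cite{MR,book}. These works rely on the Fourier description of the inertial waves. Topographies of height $O(\e)$ appear in \cite{DG,Ma,GV}.

For a topography of order one, the closest work, and our starting point, is that of J.-Y.~Chemin, F.~Fanelli and I.~Gallagher \cite{CFG}. They take $\nu_\e=0$ and $\vf=\phi(\rho)$, where $\rho$ is the distance to a convex set and $\phi'\ne0$ almost everywhere, so that the slope is constant on each isobath. For data $u_0=u_0^\theta(\rho)\nabla^\perp\rho$ which are smooth, small in $L^\infty$ and vanish suitably on the shore, they prove strong convergence to $e^{-t\lambda_\phi}u_0$, where
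\begin{equation}\label{lamCFG}
\lambda_\phi=\frac{\sqrt{2\beta}}{\phi}\,\frac{1+(1+\phi'^2)^{1/4}}2\,.
\end{equation}
Y.~Jia, Y.~Du and L.~Guo \cite{JDG} treat a layer of constant depth between two parallel curved walls, again for small, smooth, well-prepared data. A linear stratified problem over a slope is studied in \cite{DaG}.

All these convergence proofs compare $u_\e$ with an approximate solution. Two obstacles stand in the way of that method over a general bottom. The inertial waves are no longer explicit, and they may focus on attractors \cite{RGV}. Moreover, saddle points of $\vf$ make the expected limit discontinuous, even for smooth well-prepared data. To our knowledge, no convergence result with Ekman layers was known for ill-prepared data over a topography of order one.

\subsection{Statement of the main results}
A field $y\in L^2(\cO,\vf\,dx;\R^2)$ is called \emph{geostrophic} if $\dive y=0$ and $y\cdot\nabla\vf=0$ in $\cO$. We identify it with the field $(y(x),0)$ of $L^2(\Omega)$. Let $\cG$ be the space of geostrophic fields such that
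\[
\|y\|_\cG^2=\int_\cO\bigl(|y|^2+\vf|\nabla y|^2\bigr)dx<\infty .
\]
Let $\cH_g$ be its closure in $L^2(\Omega)$, and $\Pi$ the orthogonal projection on $\cH_g$. We denote by $[u]$ the average over the depth of the horizontal part of $u$, and we set
\[
\kappa=\sqrt{\beta/2}\,\Bigl(1+(1+|\nabla\vf|^2)^{1/4}\Bigr).
\]

A \emph{closed isobath} is a compact connected component $\Gamma$ of a level set of $\vf$ which does not meet $Z$. On such a curve we define
\begin{equation}\label{lambda}
\lambda=\frac1\vf\,\frac{\oint_\Gamma\kappa\,|\nabla\vf|\,dl}{\oint_\Gamma|\nabla\vf|\,dl}\,.
\end{equation}

\begin{theo}\label{thA}
Assume that almost every point of $\cO$ lies on a closed isobath, that $\nu_\e\to0$ and that $\e^{-2/5}\nu_\e\to\infty$. Then $\cH_g$ is the space of all geostrophic fields, and on almost every closed isobath $\Gamma$
\begin{equation}\label{Pi}
\Pi u_0=\frac{\oint_\Gamma[u_0]\cdot\nabla^\perp\vf\,|\nabla\vf|^{-1}dl}{\oint_\Gamma|\nabla\vf|\,dl}\;\nabla^\perp\vf .
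\end{equation}
Let $\ub(t)=e^{-t\lambda}\,\Pi u_0$. Under the sole assumption \eqref{data}, the following holds.
\begin{enumerate}
\item[(i)] $u_\e\to\ub$ weakly-$*$ in $L^\infty(\R^+;L^2(\Omega))$, and for each $\Psi\in\cH_g$ we have $(u_\e(t)|\Psi)\to(\ub(t)|\Psi)$ locally uniformly in $t\ge0$.
\item[(ii)] $\displaystyle\limsup_{\e\to0}\ \sup_{t\ge0}\|u_\e(t)-\ub(t)\|_{L^2}\le\limsup_{\e\to0}\|u_{0,\e}-\Pi u_0\|_{L^2}$.
\end{enumerate}
In particular, if $u_{0,\e}$ tends strongly to an element of $\cH_g$, then $u_\e\to\ub$ strongly in $L^\infty(\R^+;L^2(\Omega))$.
\end{theo}

This is Greenspan's law: the circulation along $\Gamma$ decays at the rate \eqref{lambda}, and the waves contained in the datum have no influence on it. By Sard's theorem, the geometric assumption holds in every bounded basin in which $Z$ is negligible, with any number of islands, peaks and saddles. It also holds in the domains of \cite{CFG}, where \eqref{lambda} reduces to \eqref{lamCFG}. The slope need not be constant on isobaths, because only an average of $\kappa$ matters.

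At a figure-eight separatrix, the limit of $\lambda$ from inside a loop is an average over that loop, while the limit from outside is an average over both loops. In general, therefore, $\ub$ develops vortex sheets. The theorem covers them, although the viscosity tends to zero.

When $\nu_\e$ does not vanish, no condition on the isobaths is needed and the bottom may have plateaus. We only ask that these stay away from the shore:
\begin{equation}\label{H}
Z\cap\{\vf<\delta_0\}\ \text{ is negligible for some }\delta_0>0 .
\end{equation}

\begin{theo}\label{thB}
Assume \eqref{data}, \eqref{H} and $\nu_\e\to\nu\in\,]0,\infty[$. There is a unique $\ub\in C(\R^+;\cH_g)\cap L^2(\R^+;\cG)$ such that $\ub(0)=\Pi u_0$ and, for all $\Psi\in\cG$,
\begin{equation}\label{limit}
\frac d{dt}\int_\cO\vf\,\ub\cdot\Psi+\int_\cO\bigl(\nu\vf\,\nabla\ub:\nabla\Psi+\kappa\,\ub\cdot\Psi\bigr)+\int_Z\vf\,(\curl\ub)\,\ub^\perp\cdot\Psi=0 .
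\end{equation}
Conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thA} hold with this $\ub$. Moreover, if $\e\ll\tau_\e\ll1$, then
\begin{equation}\label{avg}
\frac1{\tau_\e}\int_t^{t+\tau_\e}[u_\e](t')\,dt'\longrightarrow\ub\quad\text{strongly in }L^2_{\rm loc}(\R^+\times\cO).
\end{equation}
\end{theo}

In the interior of a plateau, \eqref{limit} is the two-dimensional Navier--Stokes system with damping $\sqrt{2\beta}/\vf$. On a band of closed isobaths it is a linear parabolic equation in one variable, the depth. The variational form contains the transmission conditions, with no regularity required of the set $Z$. So the nonlinear limit of the flat case and the linear limit of \cite{CFG} appear as two parts of one equation. Assumption \eqref{H} is used only for uniqueness and the energy equality.

Let us say what is not proved. The isotropic case $\nu_\e=0$ of \cite{CFG} is not covered, and for ill-prepared data it remains open. Our treatment of the boundary layers only needs $\nu_\e\gg\e$. The exponent $2/5$ comes from the treatment of the waves, and we do not claim that it is optimal. Finally, we do not describe the waves themselves, as is done in the flat case in \cite{Ma,CDGG}.

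The proof uses no approximate solution and no spectral information. The layers are identified by weak compactness in stretched variables, in the spirit of \cite{AC}. For the waves we follow the compensated compactness strategy of P.-L.~Lions and N.~Masmoudi \cite{LM}, brought to rotating fluids by I.~Gallagher and L.~Saint-Raymond \cite{GSR} (see also \cite{FGGN}). That waves do not drive the geostrophic flow was found formally, for inertial modes, by Greenspan \cite{Gr69}. The quadratic quantities that we use are versions of the pseudomomentum of \cite{AM}. What is new is an identity for them which holds over any bottom, is local in $x$, and can be used with Leray solutions, no-slip walls and vanishing viscosity.

\subsection*{Structure of the paper}
Section~\ref{s2} deduces the two theorems from four propositions. Section~\ref{s3} collects bounds and test fields. Sections~\ref{s4} and~\ref{s5} deal with the boundary layers and the friction. Sections~\ref{s6} and~\ref{s7} deal with the nonlinear term, on the slopes and on the plateaus. The appendix proves a density lemma at the shore.

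\section{Proof of Theorems \ref{thA} and \ref{thB}}\label{s2}

From now on we set $K=\nu_\e^{-1/2}$ and assume only \eqref{data} and
\begin{equation}\label{standing}
\nu_\e\to\nu\in[0,\infty[,\qquad \e K^5\to0 .
\end{equation}
We extract a subsequence along which $u_\e$ tends weakly-$*$ in $L^\infty(\R^+;\cH)$ to some $\ub$, and we extract further when needed. This is harmless, because the limit will be uniquely identified.

We flatten the domain by $z=\s\vf(x)$, with $\s\in I=\,]-1,0[$, and write $u_\e(t,x,\s\vf(x))=U=(v,w)\in\R^2\times\R$. We put
\begin{equation}\label{aW}
a=v+\s w\nabla\vf,\qquad W=w-\s\,v\cdot\nabla\vf .
\end{equation}
The volume element becomes $\vf\,dx\,d\s$, the operator $D$ becomes $\nabla$, and
\begin{equation}\label{flat}
\begin{gathered}
\grad=(\nabla,0)+\vf^{-1}(-\s\nabla\vf,1)\,\partial_\s,\qquad \vf\,u_\e\cdot\grad=\vf\,v\cdot\nabla+W\partial_\s,\\
\dive(\vf v)+\partial_\s W=0 .
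\end{gathered}
\end{equation}
We shall use the cut-off function and the probability measure
\[
\vt(\s)=\frac1{1-\e}\min\Bigl\{1,-\frac\s\e,\frac{1+\s}\e\Bigr\},\qquad d\mu=\vt\,d\s .
\]
For any field $U=(v,w)$, with $a$ and $W$ given by \eqref{aW}, let
\[
n[U]=\int_I\bigl(\vf\,(\curl a)\,v^\perp+a\dive(\vf v)-W\nabla(\vf w)\bigr)d\mu .
\]
For the solution we write $n_\e=n[U]$. This will play the role of the nonlinear force integrated over the depth. Finally, $\cG_0$ is the set of fields of $\cG$ which vanish outside some $\cO_\delta$, and
\[
\fa(y,\Psi)=\int_\cO\bigl(\nu\vf\,\nabla y:\nabla\Psi+\kappa\,y\cdot\Psi\bigr)dx,
\]
where the first term is omitted if $\nu=0$.

The first two propositions describe the Ekman friction.

\begin{prop}\label{p1}
For almost every $t$ the field $\ub(t)$ is geostrophic. For every $t\geq0$,
\[
\int_0^t\fa(\ub,\ub)\,dt'\le\liminf_{\e\to0}\int_0^t\fa_\e(u_\e,u_\e)\,dt' .
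\]
\end{prop}

\begin{prop}\label{p2}
Let $\Psi\in\cG_0$. If $\nu=0$, assume also that $\Psi\in C_c^\infty(\cO)$. For every $T$, the functions $\int n_\e\cdot\Psi\,dx$ are bounded in $L^{4/3}(0,T)$, and uniformly on $[0,T]$
\[
(u_\e(t)|\Psi)=(u_0|\Psi)-\int_0^t\fa(\ub,\Psi)\,dt'-\int_0^t\!\!\int_\cO n_\e\cdot\Psi\,dx\,dt'+o(1).
\]
\end{prop}

The third one is the heart of the paper.

\begin{prop}\label{p3}
The function $n_\e\cdot\nabla^\perp\vf$ tends to $0$ in the sense of distributions on $]0,\infty[\,\times\cO$.
\end{prop}

It gives no information on $Z$, which is the object of the last one.

\begin{prop}\label{p4}
Assume $\nu>0$. Then $\ub$ is weakly continuous with values in $\cH_g$, and conclusion {\rm(i)} and \eqref{avg} hold. The family $(n_\e)$ is bounded in $L^{4/3}(]0,T[\,\times\cO_\delta)$ for all $T$ and $\delta$. Each of its weak limits equals $\vf(\curl\ub)\ub^\perp$ almost everywhere on $\R^+\times Z$.
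\end{prop}

We also need the following fact, proved in the appendix.

\begin{lemme}\label{dense}
The space $\cG_0$ is dense in $\cG$.
\end{lemme}

\begin{proof}[Proof of Theorem~\ref{thA}, except {\rm(ii)}]
By the flow of $\nabla\vf/|\nabla\vf|^2$, each closed isobath has a neighbourhood, which we call a band, made of closed isobaths $\Gamma_h$ indexed by their depth $h$. Countably many bands cover $\cO$ up to a negligible set. On a band, a geostrophic field is of the form $y=F(\vf)\nabla^\perp\vf$.

Let $\Psi=f(\vf)\nabla^\perp\vf$ be smooth and compactly supported in the band, and let $m(h)=h\oint_{\Gamma_h}|\nabla\vf|\,dl$. The coarea formula gives
\begin{equation}\label{coarea}
(y|\Psi)=\int Ff\,m\,dh,\qquad\int\kappa\,y\cdot\Psi\,dx=\int\lambda\,Ff\,m\,dh .
\end{equation}
So a geostrophic field which is orthogonal to all such $\Psi$ is zero. Hence these fields span a dense subspace of $\cH_g$, and $\cH_g$ contains all geostrophic fields. Computing $(u_0|\Psi)$ by the coarea formula gives \eqref{Pi}.

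By Propositions~\ref{p2} and~\ref{p3}, $(u_\e(t)|\Psi)$ tends to $(u_0|\Psi)-\int_0^t\fa(\ub,\Psi)$ locally uniformly. This limit equals $(\ub(t)|\Psi)$ for almost every $t$. By \eqref{coarea}, the profile $F$ of $\ub$ solves $\partial_tF+\lambda F=0$, and its initial value is the profile of $\Pi u_0$. Thus $\ub=e^{-t\lambda}\Pi u_0$, and (i) follows by density. The coarea formula also gives
\begin{equation}\label{eneq}
\|\ub(t)\|_{L^2(\Omega)}^2+2\int_0^t\fa(\ub,\ub)\,dt'=\|\Pi u_0\|_{L^2(\Omega)}^2 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}, except {\rm(ii)}]
By Proposition~\ref{p1}, $\ub\in L^2(\R^+;\cG)$. Let $n$ be a weak limit of $n_\e$. A field $\Psi\in\cG_0$ belongs to $L^4$, and it is parallel to $\nabla^\perp\vf$ outside $Z$. So $n\cdot\Psi=0$ outside $Z$ by Proposition~\ref{p3}. Propositions~\ref{p2} and~\ref{p4} then give \eqref{limit} for $\Psi\in\cG_0$, and $\ub(0)=\Pi u_0$.

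Let $\chi$ be a smooth function of $\vf$, equal to $1$ for $\vf\ge\delta_0$ and to $0$ for $\vf\le\delta_0/2$. For $y,\Psi\in\cG$, the fields $\chi y$, $\chi\Psi$ and their products with $\vf$ are divergence free in $H^1(\R^2)$. Also $y^\perp\cdot\Psi=0$ outside $Z$. Therefore \eqref{H} implies
\[
\int_Z\vf(\curl y)\,y^\perp\cdot\Psi=\int\vf\,\bigl(\chi y\cdot\nabla(\chi y)\bigr)\cdot\chi\Psi=-\int\vf\,\chi y\otimes\chi y:\nabla(\chi\Psi).
\]
Ladyzhenskaya's inequality gives $\|\chi y\|_{L^4}^2\le C\|y\|_{L^2(\Omega)}\|y\|_\cG$. By Lemma~\ref{dense}, \eqref{limit} thus holds for all $\Psi\in\cG$, and $\partial_t\ub\in L^2(\R^+;\cG')$. Hence $\ub\in C(\R^+;\cH_g)$ and \eqref{eneq} holds.

The difference $y$ of two solutions $\ub_1$ and $\ub_2$ satisfies
\[
\frac12\frac d{dt}\|y\|_{L^2(\Omega)}^2+\fa(y,y)\le C\|\ub_1\|_\cG\|y\|_{L^2(\Omega)}\|y\|_\cG .
\]
As $\fa$ is coercive on $\cG$, Gr\"onwall's lemma proves uniqueness.
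\end{proof}

\begin{proof}[Proof of {\rm(ii)} in both theorems]
Since $\kappa/\vf$ is bounded from below, \eqref{eneq} shows that $\ub(t)\to\ub(\infty):=0$ as $t\to\infty$. Consider any sequence of times $t_\e\to t\in[0,\infty]$. By \eqref{energy}, Proposition~\ref{p1} and \eqref{eneq}, for $s<t$, and also for $s=0$,
\[
\limsup\|u_\e(t_\e)\|^2_{L^2}\le\limsup\|u_{0,\e}\|^2_{L^2}-\|\Pi u_0\|_{L^2}^2+\|\ub(s)\|_{L^2}^2 .
\]
We let $s\to t$. By (i), $(u_\e(t_\e)|\ub(t_\e))\to\|\ub(t)\|_{L^2}^2$. Hence
\[
\limsup\|u_\e(t_\e)-\ub(t_\e)\|_{L^2}^2\le\limsup\|u_{0,\e}\|_{L^2}^2-\|\Pi u_0\|_{L^2}^2 ,
\]
and the right-hand side equals $\limsup\|u_{0,\e}-\Pi u_0\|_{L^2}^2$.
\end{proof}

\section{Bounds, test fields and the Taylor--Proudman constraint}\label{s3}

We fix $T$ and $\delta$, and denote by $\|\cdot\|$ the norm of $L^2(\cO_\delta\times I)$. Constants may depend on $T$, $\delta$, the test functions and the bound \eqref{data}, but not on $\e$. Let
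\[
X(t)=1+\|Du_\e(t)\|_{L^2(\Omega)},\qquad Y(t)=1+\|\grad u_\e(t)\|_{L^2(\Omega)} .
\]
Then $X\le CY$, and by \eqref{energy}
\begin{equation}\label{XY}
\|X\|_{L^2(0,T)}\le CK,\qquad\|Y\|_{L^2(0,T)}\le C\e^{-1/2}.
\end{equation}
From \eqref{flat}, and from Ladyzhenskaya's inequality applied after a cut-off in $\vf$, we get
\begin{equation}\label{b1}
\begin{gathered}
\|U\|+\|W\|\le C,\qquad\|\nabla U\|+\|\nabla W\|+\|\partial_\s W\|\le CX,\\
\|\partial_\s U\|\le CY,\qquad\|U\|_{L^2_\s L^4_x}\le CX^{1/2}.
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{n43}
\|n_\e\|_{L^{4/3}(\cO_\delta)}\le CX^{3/2}.
\end{equation}
Both $f=U$ and $f=W$ vanish on $\partial I$, so
\begin{equation}\label{b2}
\|f\|_{L^\infty_\s L^2_x}^2\le2\|f\|\,\|\partial_\s f\|,\qquad\|f(\cdot,\s)\|_{L^2_x}\le{\rm dist}(\s,\partial I)^{1/2}\|\partial_\s f\| .
\end{equation}
Thus, in a layer of width $O(\e)$ along $\partial I$, the $L^2$ norms of $U$ and $W$ are $O(\e Y)$ and $O(\e X)$.

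\subsection{Test fields}
Let $M(x,\s)\in\R^2$ be smooth and compactly supported in $x\in\cO$, and $H^1$ in $\s$. Assume that $M$ vanishes on $\partial I$ and that $\dive\int_IM\,d\s=0$. By \eqref{flat}, the field
\[
\cT M=\Bigl(\frac M\vf,\ \frac{\s M\cdot\nabla\vf}\vf+\int_\s^0\dive M\,d\s'\Bigr)
\]
belongs to $\cV$. Define
\[
q=\int_{-1}^\s\vf w\,d\s',\qquad c=a-\nabla q .
\]
Fubini's theorem and an integration by parts give
\begin{equation}\label{pair}
(u_\e|\cT M)=\iint c\cdot M\,dx\,d\s,\qquad(\ez\wedge u_\e|\cT M)=\iint v^\perp\cdot M\,dx\,d\s .
\end{equation}
Note that $\curl c=\curl a$ and $\|\nabla q\|_{L^\infty_\s L^2_x}\le CX$.

\subsection{The constraint}
For a divergence free $\Psi\in C_c^\infty(\Omega)$, we put all derivatives on $\Psi$ in \eqref{weak} and obtain
\begin{equation}\label{TP0}
\Bigl|\int_s^t(\ez\wedge u_\e|\Psi)\,dt'\Bigr|\le C\e(1+t-s).
\end{equation}

\begin{lemme}\label{TP}
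Let $y\in\cH$ satisfy $(\ez\wedge y|\Psi)=0$ for all such $\Psi$. Then $y$ is geostrophic.
\end{lemme}

\begin{proof}
Write $y=(v,w)$ in the flattened variables. Then $\iint v^\perp\cdot M=0$ for all $M\in C_c^\infty(\cO\times I)$ as above. Fields $M$ with zero vertical mean show that $v$ does not depend on $\s$. Fields $M=f(\s)\nabla^\perp\psi(x)$ then give $\dive v=0$.

For elements of $\cV$, hence of $\cH$, the field $\vf\int_Iv\,d\s$ extended by zero is divergence free in $\R^2$, and $W=\int_\s^0\dive(\vf v)$. So $\dive(\vf v)=0$ and $W=0$. It follows that $v\cdot\nabla\vf=0$ and $w=0$.
\end{proof}

By \eqref{TP0} and the lemma, $\ub(t)$ is geostrophic for almost every $t$. We shall also use that two divergence free fields $y$ and $\Psi$ of $L^2(\R^2)$ satisfy $\int y^\perp\cdot\Psi=0$, as the Fourier transform shows. In particular
\begin{equation}\label{orth}
\int\vf\,[u]^\perp\cdot\Psi\,dx=0\qquad\text{for }u\in\cH\text{ and }\Psi\in\cG_0 .
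\end{equation}

\subsection{The force $n[U]$}
We have the identities
\[
v\cdot\nabla v=\tfrac12\nabla|v|^2+(\curl v)v^\perp,\qquad\curl(w\nabla\vf)\,v^\perp=(v\cdot\nabla w)\nabla\vf-(v\cdot\nabla\vf)\nabla w .
\]
They show that, for \emph{any} field $U$, divergence free or not,
\begin{equation}\label{nid}
n[U]-\int_I\Bigl(\dive(\vf\,v\otimes v)-\frac\vf2\nabla|U|^2\Bigr)d\mu\quad\text{is a multiple of }\nabla\vf .
\end{equation}
Hence, if $\Phi\in C_c^\infty(\cO;\R^2)$ and $\Phi\cdot\nabla\vf=0$,
\begin{equation}\label{nweak}
\int n[U]\cdot\Phi\,dx=\iint\vf\Bigl(\frac12|U|^2\dive\Phi-v\otimes v:\nabla\Phi\Bigr)d\mu\,dx .
\end{equation}

\section{The boundary layers: proof of Proposition~\ref{p1}}\label{s4}

The index $j=0$ refers to the surface, where we set $\s=-\e\zeta$. The index $j=1$ refers to the bottom, where we set $\s=-1+\e\zeta$. Let $U_\e^j(t,x,\zeta)$ be the field $U$ in these variables, and
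\[
\gamma_j=1+j|\nabla\vf|^2,\qquad G_j={\rm Id}+j\,\nabla\vf\otimes\nabla\vf .
\]
By \eqref{energy}, $\partial_\zeta U^j_\e$ is bounded in $L^2(dt\,dx\,d\zeta)$, and $U^j_\e=0$ at $\zeta=0$. So, for every $L$, $U_\e^j$ and $\partial_\zeta U_\e^j$ converge weakly in $L^2(\R^+\times\cO\times]0,L[)$. The limit $U^j=(v^j,w^j)$ vanishes at $\zeta=0$, and $\partial_\zeta U^j\in L^2(\R^+\times\cO\times\R^+)$.

In the same variables, the norms of $\e\nabla U$ and $\partial_\zeta W$ in $L^2(]0,T[\,\times\cO_\delta\times]0,L[)$ are $O(\e^{1/2}K)$, which tends to $0$. By \eqref{aW} and \eqref{flat}, it follows that
\begin{equation}\label{layergrad}
w^j=-j\,v^j\cdot\nabla\vf,\qquad\e\grad u_\e\rightharpoonup(-1)^{j+1}\vf^{-1}(j\nabla\vf,1)\otimes\partial_\zeta U^j .
\end{equation}
We introduce the stress $\Sigma^j=\beta\gamma_j\vf^{-1}G_j\partial_\zeta v^j$.

\begin{lemme}\label{spiral}
For almost every $(t,x)$, we have $\partial_\zeta\Sigma^j=\vf\,(v^j-\ub)^\perp$ and
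\begin{gather*}
\Sigma^j_{|\zeta=0}=\sqrt{\beta/2}\,\bigl(\gamma_j^{1/4}\,\ub+\gamma_j^{3/4}\,\ub^\perp\bigr),\\
\int_0^\infty\Sigma^j\cdot\partial_\zeta v^j\,d\zeta=\sqrt{\beta/2}\,\gamma_j^{1/4}|\ub|^2 .
\end{gather*}
\end{lemme}

\begin{proof}
Let $m\in C_c^\infty(\cO\times]0,\infty[\,;\R^2)$ and $\overline m=\int m\,d\zeta$. Let $f\in C_c^\infty(I)$ have integral $1$. The field $M=m(x,\zeta)-\e\,\overline m(x)f(\s)$ has zero vertical mean, and
\[
\cT M=\vf^{-1}(m,\s\,m\cdot\nabla\vf)+R,\qquad|R|+|\nabla R|\le C\e,\quad\|\partial_\s R\|\le C\e^{1/2}.
\]
We use $\cT M$ in \eqref{weak} and integrate against a function of $C_c^\infty(]0,T[)$.

The time derivative and the term with $\nu_\e$ are $O(\e^{1/2})$. By \eqref{flat} and \eqref{b2}, the nonlinear term is at most $C\e\int XY\le C\e^{1/2}K$. By \eqref{pair}, the Coriolis term tends to the integral of $(v^j-\ub)^\perp\cdot m$. By \eqref{layergrad}, the term with $\beta\e$ tends to the integral of $\vf^{-1}\Sigma^j\cdot\partial_\zeta m$. This proves the differential equation.

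Let $R_jy=\gamma_j^{1/2}G_j^{-1}y^\perp$. Since $\det G_j=\gamma_j$, we have $R_j^2=-{\rm Id}$. For $V=v^j-\ub$ the equation reads
\[
\partial_\zeta^2V=2k^2R_jV=k^2({\rm Id}+R_j)^2V,\qquad k=\vf\,\gamma_j^{-3/4}/\sqrt{2\beta}\,.
\]
The only solution with $V(0)=-\ub$ and $\partial_\zeta V\in L^2(\R^+)$ is $V=-e^{-k\zeta({\rm Id}+R_j)}\ub$. As $G_j\ub=\ub$, this gives the value of $\Sigma^j$ at $0$. Finally $\partial_\zeta\Sigma^j\cdot V=0$, so that $\int_0^\infty\Sigma^j\cdot\partial_\zeta V\,d\zeta=\Sigma^j_{|\zeta=0}\cdot\ub$.
\end{proof}

In the layers, $\beta\e|\grad u_\e|^2\vf\,d\s=\beta|\e\grad u_\e|^2\vf\,d\zeta$. We use \eqref{layergrad} and weak lower semicontinuity, and then let $L\to\infty$ and $\delta\to0$. This gives
\[
\liminf\beta\e\int_0^t\|\grad u_\e\|_{L^2}^2\ge\sum_j\int_0^t\!\!\int_\cO\int_0^\infty\Sigma^j\cdot\partial_\zeta v^j=\int_0^t\!\!\int_\cO\kappa|\ub|^2 .
\]
If $\nu>0$, then $Du_\e\rightharpoonup\nabla\ub$ in $L^2(\R^+\times\Omega)$, which gives the other term of $\fa$. Proposition~\ref{p1} is proved.\qed

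\section{The momentum balance: proof of Proposition~\ref{p2}}\label{s5}

The bound on $\int n_\e\cdot\Psi$ follows from \eqref{n43} if $\nu>0$, and from \eqref{nweak} if $\nu=0$. Since $\Psi\cdot\nabla\vf=0$, the field $(\vt(\s)\Psi(x),0)$ belongs to $\cV$. We denote it by $\vt\Psi$ and use it in \eqref{weak}.

First, $(u_\e|\vt\Psi)=(u_\e|\Psi)+O(\e^{1/2})$ uniformly in time. Next, $\nu_\e(Du_\e|D(\vt\Psi))$ tends to $\nu\int\vf\nabla\ub:\nabla\Psi$ weakly in $L^2(0,T)$; for $\nu=0$ this means that it tends to $0$.

By \eqref{orth} we may replace $\vt$ by $\vt-(1-\e)^{-1}$ in the Coriolis term. This function vanishes outside the layers $0<\zeta<1$, where it equals $(\zeta-1)/(1-\e)$. Using \eqref{layergrad} and $G_j\Psi=\Psi$, we find that
\[
\frac1\e(\ez\wedge u_\e|\vt\Psi)+\beta\e\bigl(\grad u_\e|\grad(\vt\Psi)\bigr)
\]
converges weakly in $L^2(0,T)$ to
\[
\sum_j\int_\cO\int_0^1\bigl((\zeta-1)\vf\,(v^j)^\perp+\Sigma^j\bigr)\cdot\Psi\,d\zeta\,dx .
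\]
Now $\vf(v^j)^\perp=\vf\,\ub^\perp+\partial_\zeta\Sigma^j$, and $\vf\,\ub^\perp$ does not contribute, by \eqref{orth}. So the limit is $\sum_j\int\Sigma^j_{|\zeta=0}\cdot\Psi\,dx$.

The product $\ub^\perp\cdot\Psi$ vanishes outside $Z$, and $\gamma_j=1$ on $Z$. Hence $\int\gamma_j^{3/4}\ub^\perp\cdot\Psi=\int\ub^\perp\cdot\Psi$, which is zero by \eqref{orth} applied to $\Psi/\vf$. By Lemma~\ref{spiral} the limit is therefore $\int\kappa\,\ub\cdot\Psi$.

There remains the nonlinear term. We integrate by parts in $\s$, and use \eqref{flat}, \eqref{nid} and $\dive(\vf\Psi)=0$:
\[
(u_\e\cdot\grad u_\e|\vt\Psi)=\int n_\e\cdot\Psi\,dx-\iint W\,(v\cdot\Psi)\,\vt'\,d\s\,dx .
\]
Split $\Psi$ according to whether $|\Psi|\le L$ or not. By \eqref{b1} and \eqref{b2}, the last integral is at most
\[
CX\bigl(L\e Y+X^{1/2}\|\Psi\mathbf 1_{|\Psi|>L}\|_{L^4}\bigr).
\]
Its norm in $L^1(0,T)$ is thus at most $CL\e^{1/2}K+CK^{3/2}\|\Psi\mathbf 1_{|\Psi|>L}\|_{L^4}$. Either $\Psi$ or $K$ is bounded, so this norm tends to zero.

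Weak convergence in $L^2(0,T)$ implies uniform convergence of the primitives, and the proposition follows.\qed

\section{The nonlinear term on the slopes: proof of Proposition~\ref{p3}}\label{s6}

The idea is the following. By \eqref{pair}, up to small terms and to a gradient which does not depend on $\s$, we have $\e\partial_tc=-v^\perp$. So if $S$ is a symmetric operator whose range is orthogonal to such gradients, the pairing of $v^\perp$ with $Sc$ is essentially $\e$ times a time derivative. We shall write $n_\e\cdot\nabla^\perp\vf$ as a sum of three such pairings.

Let $J$ be the convolution in $x$ with a standard even mollifier, at the scale $\ell=(\e^{1/5}/K)^{1/2}$. By \eqref{standing},
\begin{equation}\label{ell}
\ell K\to0,\qquad\e\ell^{-5}\to0 .
\end{equation}
We write $f_\ell=Jf$, $Pf=\int_If\,d\mu$ and $\wt f=f-Pf$. The scalar product of $L^2(dx\,d\mu)$ is $\langle\cdot,\cdot\rangle$. In this section everything takes place over a fixed compact set $\cK\subset\cO$, and norms in $x$ are taken there.

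\subsection{A virial identity}
Given $\Phi\in C_c^\infty(\cO;\R^2)$ and $g\in C_c^\infty(\cO)$, we define, for $f(x,\s)\in\R^2$,
\begin{gather*}
S_1f=\vf\,(\curl\wt f\,)\,\Phi-\nabla^\perp(\vf\,\Phi\cdot\wt f\,),\\
S_2f=g\,(\wt f\cdot\nabla^\perp\vf)\nabla^\perp\vf,\qquad S_3f=\nabla^\perp(g\vf^2\curl Pf).
\end{gather*}
Each of these operators is symmetric for $\langle\cdot,\cdot\rangle$ and satisfies $\dive PS_if=0$.

\begin{lemme}\label{virial}
For $S\in\{S_1,S_2,S_3\}$, the function $\langle v_\ell^\perp,Sc_\ell\rangle$ of $t$ tends to $0$ in the sense of distributions on $]0,T[$.
\end{lemme}

\begin{proof}
\emph{Step 1: the identity.} The field $c$ depends linearly on $u=u_\e$, so we may define a linear operator by
\[
Bu=\cT(\vt JSc_\ell).
\]
For fixed $\e$, $B$ is bounded from $\cV$ to $\cV\cap L^\infty$. By \eqref{pair} it is symmetric for $(\cdot|\cdot)$, and $(\ez\wedge u|Bu)=\langle v_\ell^\perp,Sc_\ell\rangle$.

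We take $B\Psi$ as test field in \eqref{weak}. Since $|(u\cdot\grad u|B\Psi)|\le CY\|B\Psi\|_{L^\infty}$, we obtain $\partial_tBu\in L^2(0,T;\cV')$. A regularization in time then justifies the identity
\begin{equation}\label{vir}
\langle v_\ell^\perp,Sc_\ell\rangle=-\frac\e2\frac d{dt}(u|Bu)-\e\,\fa_\e(u,Bu)-\e\,(u\cdot\grad u|Bu).
\end{equation}

\emph{Step 2: the size of $Bu$.} We insert $c=a-\nabla q$ in the definitions, and use $\curl\nabla=0$ and $\dive\nabla^\perp=0$. Then $Sc_\ell$ contains at most one $x$-derivative of $a$, and at most two $x$-derivatives of $Pa$, $q$ and $Pq$. The function $\dive Sc_\ell$ contains at most two $x$-derivatives of any of these, and it enters $Bu$ under an integral in $\s$. Therefore
\[
Bu=\vt B_1+\vt B_2+B_3,
\]
where each $B_i$ is obtained from $U$ by mollifications, smooth multipliers and the following operations:
\begin{itemize}
\item for $B_1$, at most one derivative in $x$;
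\item for $B_2$ and $B_3$, at most two derivatives in $x$ and at least one integration in $\s$, with weight $1$ or $\vt$.
\end{itemize}
The norms of $\nabla J$ on $L^2_x$ and of $J$ from $L^2_x$ to $L^\infty_x$ are $O(\ell^{-1})$, and $\|\vt'\|_{L^2}\le C\e^{-1/2}$. By \eqref{b1} and \eqref{b2} we deduce
\begin{gather*}
\|Bu\|\le C\ell^{-2},\qquad\|\nabla Bu\|\le C\ell^{-2}X,\qquad\|\partial_\s Bu\|\le C\e^{-1/2}\ell^{-2}Y,\\
\|B_1\|_{L^\infty}\le C\ell^{-2}Y^{1/2},\qquad\|B_1\|_{L^2_\s L^\infty_x}\le C\min\{\ell^{-2},\ell^{-1}X\}\le C\ell^{-3/2}X^{1/2},\\
\|B_i\|_{L^\infty}+\|\partial_\s B_i\|_{L^2_\s L^\infty_x}\le C\ell^{-3}\qquad(i=2,3).
\end{gather*}

\emph{Step 3: the right-hand side of \eqref{vir}.} We use \eqref{XY} and $K\le\ell^{-1}$, which holds for small $\e$. First $\e|(u|Bu)|\le C\e\ell^{-2}$, and
\[
\e\int_0^T|\fa_\e(u,Bu)|\le C\e\ell^{-2}\int_0^T\bigl(\nu_\e X^2+\e^{1/2}Y^2\bigr)\le C\e^{1/2}\ell^{-2}.
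\]
By \eqref{flat}, the nonlinear term is $\iint(\vf\,v\cdot\nabla U+W\partial_\s U)\cdot Bu\,dx\,d\s$. Its first part contributes at most
\[
C\e\int_0^TX\bigl(\ell^{-2}Y^{1/2}+\ell^{-3}\bigr)\le C\bigl(\e^{3/4}\ell^{-3}+\e\ell^{-4}\bigr).
\]
Since $\|W\|_{L^\infty_\s L^2_x}\le CX^{1/2}$, the term $W\partial_\s U\cdot\vt B_1$ contributes at most
\[
C\e\ell^{-3/2}\int_0^TXY\le C\e^{1/2}\ell^{-5/2}.
\]
For $B'=\vt B_2+B_3$ we integrate by parts:
\[
\iint W\partial_\s U\cdot B'=-\iint U\cdot\bigl(\partial_\s W\,B'+W(\vt\,\partial_\s B_2+\partial_\s B_3)+W\vt'B_2\bigr).
\]
By \eqref{b2}, $\|W\vt'\|\le CX$. So this integral is $O(\ell^{-3}X)$, and it contributes $O(\e\ell^{-4})$. All these quantities tend to $0$ by \eqref{ell}.
\end{proof}

\subsection{The structure of $n_\e$}
We put
\[
b=Pv_\ell,\qquad\omega=\curl Pc_\ell=\curl Pa_\ell .
\]
Note that $\|\omega\|_{L^2_x}+\|c_\ell\|\le CX$.

\begin{lemme}\label{structure}
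We have
\begin{equation}\label{divb}
\|\dive(\vf b)\|_{L^2_x}\le C(\ell+\e^{1/2}X).
\end{equation}
Let $\Phi\in C_c^\infty(\cO;\R^2)$, and assume that $\Phi\cdot\nabla\vf=0$ or that $\nu>0$. Then, up to a term which tends to $0$ in $L^1(0,T)$,
\begin{equation}\label{dec}
\int n_\e\cdot\Phi\,dx=\int\vf\,\omega\,b^\perp\cdot\Phi\,dx+\langle\wt c_\ell\cdot\Phi,\wt v_\ell\cdot\nabla\vf\rangle+\langle v_\ell^\perp,S_1c_\ell\rangle .
\end{equation}
\end{lemme}

\begin{proof}
Let $r$ denote any function with $\|r\|\le C\ell$. For a smooth multiplier $A$, we have $\|J(Af)-AJf\|\le C\ell\|f\|$. With $W'=\vf J(W/\vf)$, this gives
\begin{equation}\label{comm}
\begin{gathered}
a_\ell=v_\ell+\s w_\ell\nabla\vf+r,\qquad W'=w_\ell-\s v_\ell\cdot\nabla\vf+r,\\
J(\vf w)=\vf w_\ell+r,\qquad\dive(\vf v_\ell)=-\partial_\s W'+r .
\end{gathered}
\end{equation}
The last relation is obtained by applying $\vf J$ to $\dive v=-\vf^{-1}(\partial_\s W+v\cdot\nabla\vf)$. The function $W'$ obeys the same bounds as $W$. By \eqref{b2}, $\int_I\|W'\|_{L^2_x}|\vt'|\,d\s\le C\e^{1/2}X$. Since $\dive(\vf b)=\int_IW'\vt'\,d\s+Pr$, we obtain \eqref{divb}.

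Let us say that a term is negligible if it is $O(\ell X+\e^{1/2}X^2)$. Such a term tends to $0$ in $L^1(0,T)$, by \eqref{XY}, \eqref{standing} and \eqref{ell}. Consider
\[
N=\int_I\bigl(\vf(\curl c_\ell)\,v_\ell^\perp+c_\ell\dive(\vf v_\ell)\bigr)d\mu .
\]

\emph{Comparison of $N$ with $n_\e$.} In $N$ we insert $c_\ell=a_\ell-\nabla q_\ell$. By \eqref{comm} and an integration by parts in $\s$,
\[
-\int_I\nabla q_\ell\,\dive(\vf v_\ell)\,d\mu=-\int_IW'\nabla J(\vf w)\,d\mu-\int_IW'\nabla q_\ell\,\vt'\,d\s+\int_Ir\nabla q_\ell\,d\mu .
\]
The last two terms are negligible in $L^1_x$, because $\|\nabla q_\ell\|_{L^\infty_\s L^2_x}\le CX$.

Next we replace $a_\ell$, $W'$ and $J(\vf w)$ by the leading terms in \eqref{comm}. Each error is bilinear and contains one factor $r$ and one derivative. After integration against $\Phi$, the derivative can be put on the other factor, whose norm in $L^2_\s H^1_x$ is $O(X)$. Thus $\int(N-n[U_\ell])\cdot\Phi\,dx$ is negligible.

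Now $\|U_\ell-U\|\le C\ell X$. If $\Phi\cdot\nabla\vf=0$, then $\int(n[U_\ell]-n[U])\cdot\Phi\,dx$ is $O(\ell X)$ by \eqref{nweak}. For a general $\Phi$ it is $O(\ell X^2)$, by the integration by parts just used. This also tends to $0$ in $L^1(0,T)$ when $\nu>0$.

\emph{Decomposition of $N$.} As $P$ is an orthogonal projection in $L^2(d\mu)$,
\[
N=\vf\,\omega\,b^\perp+Pc_\ell\,\dive(\vf b)+\int_I\bigl(\vf(\curl\wt c_\ell)\wt v_\ell^\perp+\vf\,\wt c_\ell\dive\wt v_\ell+\wt c_\ell\,(\wt v_\ell\cdot\nabla\vf)\bigr)d\mu .
\]
The second term is negligible by \eqref{divb}. Finally, an integration by parts gives
\[
\langle v_\ell^\perp,S_1c_\ell\rangle=\iint\bigl(\vf(\curl\wt c_\ell)\wt v_\ell^\perp+\vf\,\wt c_\ell\dive\wt v_\ell\bigr)\cdot\Phi\,d\mu\,dx .
\]
This proves \eqref{dec}.
\end{proof}

\subsection{Conclusion}
Take $\Phi=g\nabla^\perp\vf$, where $g\in C_c^\infty(\cO)$ is arbitrary. The second term on the right of \eqref{dec} is exactly $\langle v_\ell^\perp,S_2c_\ell\rangle$. As for the first one,
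\[
\langle v_\ell^\perp,S_3c_\ell\rangle=-\int g\vf^2\omega\dive b=\int\vf\,\omega\,b^\perp\cdot\Phi-\int g\vf\,\omega\dive(\vf b),
\]
and the last integral tends to $0$ in $L^1(0,T)$ by \eqref{divb}. Hence
\[
\int g\,n_\e\cdot\nabla^\perp\vf\,dx-\langle v_\ell^\perp,(S_1+S_2+S_3)c_\ell\rangle\longrightarrow0\quad\text{in }L^1(0,T).
\]
By Lemma~\ref{virial}, Proposition~\ref{p3} is proved.\qed

\section{The nonlinear term on the plateaus: proof of Proposition~\ref{p4}}\label{s7}

Here $\nu>0$, so $K$ is bounded and \eqref{n43} gives the bound on $n_\e$. By Proposition~\ref{p1}, $\ub\in L^2(\R^+;\cG)$.

For $\Psi\in\cG_0$, Proposition~\ref{p2} shows that the functions $(u_\e(t)|\Psi)$ are equicontinuous, up to a uniform $o(1)$. So they converge locally uniformly. Since $\cG_0$ is dense in $\cH_g$, the map $\ub$ has a representative which is weakly continuous in $\cH_g$, and (i) holds.

\subsection{Strong convergence of the averages}
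Let $A_\tau f(t)=\tau^{-1}\int_t^{t+\tau}f$. Let $\e\ll\tau_\e\ll1$ and $y_\e=A_{\tau_\e}u_\e$. We fix a compact set $\cK\subset\cO$ and put
\[
E_\e(t)=\|Dy_\e(t)\|_{L^2(\Omega)}+\|\ub(t)\|_\cG .
\]
This function is bounded in $L^2(\R^+)$. So the set where $E_\e>L$ has measure $O(L^{-2})$. Moreover $[y_\e]-\ub$ is bounded in $L^\infty(\R^+;L^2(\cK))$. To prove \eqref{avg}, it is thus enough to show that
\[
\|[y_\e](t_\e)-\ub(t_\e)\|_{L^2(\cK)}\to0\quad\text{whenever }t_\e\to t\text{ and }E_\e(t_\e)\le L .
\]

Let $y$ be a weak limit of $y_\e(t_\e)$. By \eqref{TP0} and Lemma~\ref{TP}, $y$ is geostrophic. It belongs to $H^1(\cO_\delta)$ for every $\delta$. Its products with smooth functions of $\vf$ which vanish near $0$ are then in $\cG_0$, so $y\in\cH_g$. By (i), $(y|\Psi)=(\ub(t)|\Psi)$ for all $\Psi\in\cH_g$, whence $y=\ub(t)$.

Thus $[y_\e](t_\e)$ and $\ub(t_\e)$ both tend weakly to $\ub(t)$, and they are bounded in $H^1_{\rm loc}(\cO)$. Rellich's theorem concludes the proof of \eqref{avg}.

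\subsection{The limit of $n_\e$ on $Z$}
We use \eqref{dec} with an arbitrary $\Phi$. Its last term tends to $0$ by Lemma~\ref{virial}. Its second term comes from a force of the form $\mathsf M_\e\nabla\vf$, where the matrix $\mathsf M_\e=\int\wt c_\ell\otimes\wt v_\ell\,d\mu$ is bounded in $L^{4/3}_{\rm loc}$ by \eqref{b1}. The weak limit of this force vanishes on $Z$. So it remains to show that a weak limit $\Lambda$ of $\omega b$ in $L^{4/3}_{\rm loc}$ satisfies
\begin{equation}\label{goal}
\Lambda=(\curl\ub)\,\ub\quad\text{almost everywhere on }\R^+\times Z .
\end{equation}

We know that $\omega\rightharpoonup\curl\ub$ in $L^2_{\rm loc}$. The field $b$ is bounded in $L^2_tH^1_x\cap L^4_{t,x}$ locally, and $b-[u_\e]\to0$ in $L^2_{\rm loc}$. Fix a compact set $Q\subset\,]0,\infty[\,\times\cO$. By \eqref{avg} and a diagonal argument,
\[
\eta(L):=\limsup_{\e\to0}\|A_{L\e}b-\ub\|_{L^2(Q)}\longrightarrow0\quad\text{as }L\to\infty .
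\]

Next we test \eqref{weak} with $\e\,\cT(\vt J\nabla^\perp\psi)$, where $\psi$ is supported in a fixed compact set. The nonlinear and viscous terms are $O(\e Y\|\psi\|_{H^3})$. By \eqref{pair} and \eqref{divb},
\[
\e\,\partial_t\omega=\vf^{-1}\,b\cdot\nabla\vf+r_\e,\qquad r_\e\to0\ \text{ in }L^2_{\rm loc}(\R^+;H^{-3}_{\rm loc}).
\]
Let $A^*_\tau f(t)=\tau^{-1}\int_{t-\tau}^tf$. For fixed $L$ we get, near $Q$,
\[
\omega-A^*_{L\e}\omega=\int_0^L\Bigl(1-\frac sL\Bigr)(\e\partial_t\omega)(t-\e s)\,ds=h_\e\cdot\nabla\vf+r'_\e,
\]
with $\|h_\e\|_{L^2}\le CL$. The remainder $r'_\e$ is bounded in $L^2$ and tends to $0$ in $L^2_tH^{-3}_x$. Hence it tends to $0$ in $L^2_tH^{-1}_x$.

For a smooth $\Phi(t,x)$ supported in $Q$, we write
\[
\iint\omega\,b\cdot\Phi=\iint\omega\,A_{L\e}(b\cdot\Phi)+\iint(\omega-A^*_{L\e}\omega)\,b\cdot\Phi .
\]
Letting $\e\to0$, we obtain
\[
\Bigl|\iint\bigl(\Lambda-(\curl\ub)\ub\bigr)\cdot\Phi\Bigr|\le C\eta(L)\|\Phi\|_{L^\infty}+CL\,\bigl\||\nabla\vf|\,\Phi\bigr\|_{L^4},
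\]
where $C$ does not depend on $L$ or $\Phi$. By dominated convergence, this extends to bounded measurable $\Phi$ supported in the interior of $Q$. If $\Phi$ vanishes outside $\R^+\times Z$, the last term is zero. Letting $L\to\infty$ proves \eqref{goal}, and Proposition~\ref{p4}.\qed

\appendix
\section{Proof of Lemma~\ref{dense}}

Let $\Psi\in\cG$ and $h_0=e\sup\vf$. We first prove the Hardy inequality
\begin{equation}\label{hardy}
\int_\cO\frac{|\nabla\vf|^2|\Psi|^2}{\vf\,\log^2(h_0/\vf)}\,dx\le C\|\Psi\|_\cG^2 .
\end{equation}
For $k\geq2$, let $\eta(h)=\bigl(1/\log(h_0/h)-1/k\bigr)_+$. This function vanishes near $0$, and on the range of $\vf$ it satisfies $\eta\le1$ and $\eta^2\le h\eta'$. Extended by zero, the field $\eta(\vf)|\Psi|^2\nabla\vf$ belongs to $W^{1,1}(\R^2)$. Integrating its divergence, we find that the finite quantity $I_k=\int\eta'(\vf)|\nabla\vf|^2|\Psi|^2$ satisfies
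\[
I_k\le\|\Delta\vf\|_{L^\infty}\int|\Psi|^2+2I_k^{1/2}\Bigl(\int\vf|\nabla\Psi|^2\Bigr)^{1/2}.
\]
Letting $k\to\infty$ gives \eqref{hardy}.

Now let $\chi_k(h)=\min\{1,(2+k^{-1}\log h)_+\}$. Since $\Psi\cdot\nabla\vf=0$, the field $\chi_k(\vf)\Psi$ is geostrophic, and it belongs to $\cG_0$. Moreover
\[
h\,\chi_k'(h)^2\le\frac{C\,\mathbf 1_{h\le e^{-k}}}{h\log^2(h_0/h)}\,.
\]
By \eqref{hardy} and dominated convergence, $\chi_k(\vf)\Psi\to\Psi$ in $\cG$.\qed

\end{document}
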